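\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\del}{\backslash}
\newcommand{\cl}{\operatorname{cl}}

\title[Two Characterizations]{Lattice Path Matroids: Short Proofs of Two Characterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonin and de Mier characterized connected lattice path matroids by their fundamental flats, and they determined the excluded minors for the subclass of notch matroids. This paper gives short proofs of both theorems, starting from the definitions. The first follows from a formula for fundamental circuits. The second follows from three self-dual conditions on cyclic flats, with each excluded minor identified by a condition that it violates.
\end{abstract}

\maketitle

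\section{Introduction}\label{sec:intro}

The bases of a lattice path matroid are the lattice paths that lie between two given paths. Bonin, de Mier, and Noy introduced these matroids in~\cite{lpm1}, and Bonin and de Mier developed their structure theory in~\cite{lpm2}. That theory leads to two principal theorems: a characterization of connected lattice path matroids by fundamental flats~\cite[Theorem 5.10]{lpm2}, and the list of excluded minors for notch matroids~\cite[Theorem 8.8]{lpm2}. We prove both in full, without assuming any result of~\cite{lpm2}.

The only earlier proofs we know are the original ones. That of the first theorem uses presentations of restrictions, a description of all circuits obtained from Hall's theorem, a separate treatment of generalized Catalan matroids, and a lemma on weak orders. That of the second builds on this theory, on parallel connections, and on automorphisms; it has six parts, and it leaves the minimality of the listed matroids to the reader. Bonin's later excluded-minor theorem for all lattice path matroids~\cite{exmin} takes the first theorem as an input.

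Section~\ref{sec:back} describes matroids by inequalities on their bases. In Section~\ref{sec:fund}, one lemma on fundamental circuits yields the connected flats, the fundamental flats, and the first theorem. Section~\ref{sec:notch}, which does not depend on Section~\ref{sec:fund}, proves the second theorem, minimality included. It works with cyclic flats in place of connected flats. These behave well under minors and duality, so no connectivity has to be maintained and half of the cases follow from the other half.

Undefined terms and standard facts can be found in~\cite{ox}. Throughout, $S$ is the ground set of the matroid $M$, and $\eta(X)$ is $|X|-r(X)$. A flat is \emph{nontrivial} if it is dependent, \emph{connected} if the restriction to it is connected, and \emph{cyclic} if it is a (possibly empty) union of circuits. Comparability of sets refers to inclusion. We write $[i]$ for $\{1,\ldots,i\}$ and $(u,v]$ for $\{u+1,\ldots,v\}$.

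\section{Background}\label{sec:back}

Let $s=m+r$. We identify a path from $(0,0)$ to $(m,r)$, with steps $E=(1,0)$ and $N=(0,1)$, with the set $B\subseteq[s]$ of positions of its North steps. Its \emph{height function} is $b(i)=|B\cap[i]|$ for $0\leq i\leq s$. A path has an \emph{$EN$ corner at $i$} if step $i$ is East and step $i+1$ is North; $NE$ corners are defined in the same way.

Let $P$ and $Q$ be paths with height functions $p\leq q$. Let $N_i$ be the interval from the $i$-th element of $Q$ to the $i$-th element of $P$. The transversal matroid on $[s]$ presented by $N_1,\ldots,N_r$ is denoted $M[P,Q]$, and the matroids isomorphic to one of these are the \emph{lattice path matroids}. We use the definition only through the following restatement~\cite[Theorem 3.3]{lpm1}.

\begin{lemma}\label{lem:bases}
The bases of $M[P,Q]$ are the sets $B$ with $p\leq b\leq q$.
\end{lemma}

\begin{proof}
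A set $\{x_1<\cdots<x_r\}$ satisfies these inequalities exactly when $x_i\in N_i$ for all $i$, and then it is a transversal. Conversely, in a transversal the $i$ elements matched to $N_1,\ldots,N_i$ are at most $\max N_i$, so $x_i\leq\max N_i$. Symmetrically, $x_i\geq\min N_i$.
\end{proof}

The \emph{bound} $(X,c)$ is the condition $|B\cap X|\leq c$ on a set $B$. A rank-$r$ matroid is \emph{cut out} by a family of bounds if its bases are the $r$-subsets of $S$ that satisfy them all. If an $r$-set $B$ contains a circuit $C$, then $X=\cl(C)$ is a proper flat and $B$ violates $(X,r(X))$. This gives the next lemma (compare~\cite[Proposition 2.1]{affine}).

\begin{lemma}\label{lem:cut}
Every matroid is cut out by the bounds $(X,r(X))$ on its proper nonempty cyclic flats. If it has no loops, the proper nontrivial connected flats suffice.
\end{lemma}

Inequalities on segments also describe the base polytopes of lattice path matroids~\cite{kmr}. We need only the following observation.

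\begin{lemma}\label{lem:segments}
A matroid on $[s]$ that is cut out by bounds on initial and final segments is a lattice path matroid.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the pointwise minimum and maximum of the height functions of the bases. Both go from $0$ to $r$ by increments of $0$ or $1$, so they are height functions of paths. Each given bound is an upper or lower bound on a single value $b(i)$. Hence every set with $p\leq b\leq q$ satisfies all the bounds and is a basis.
\end{proof}

\section{Fundamental Circuits and Fundamental Flats}\label{sec:fund}

We begin with the definition from~\cite{lpm2}.

\begin{dfn}
A proper nontrivial connected flat $X$ of a connected matroid is \emph{fundamental} if $X\cap C$ is a basis of $X$ for some spanning circuit $C$.
\end{dfn}

A basis $B$ of $M[P,Q]$ has $b(v)-b(u)$ elements in $(u,v]$. Therefore
\begin{equation}\label{eq:rank}
r\bigl((u,v]\bigr)\leq q(v)-p(u),
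\end{equation}
and $B$ has $q(v)-p(u)$ elements in $(u,v]$ if and only if $b(u)=p(u)$ and $b(v)=q(v)$. Delucchi and Dlugosch~\cite{dd} use this observation to contract connected flats that are already known from~\cite{lpm2}; we use it to find those flats. The exchange argument in the next lemma is akin to the computation of basis activities in~\cite[Section 5]{lpm1}.

\begin{lemma}\label{lem:circuit}
Let $B$ be a basis of $M[P,Q]$ and let $e\notin B$. Let $u$ be the greatest $i<e$ with $b(i)=p(i)$, and let $v$ be the least $i\geq e$ with $b(i)=q(i)$. The circuit in $B\cup e$ is $\bigl(B\cap(u,v]\bigr)\cup e$. It spans $(u,v]$, and its rank is $q(v)-p(u)$.
\end{lemma}

\begin{proof}
Replace an element $f$ of $B$ by $e$. If $f<e$, this lowers $b(i)$ by one for $f\leq i<e$, so the result is a basis exactly when $f>u$. If $f>e$, it raises $b(i)$ by one for $e\leq i<f$, so the result is a basis exactly when $f\leq v$. This identifies the circuit. The independent set $B\cap(u,v]$ has $q(v)-p(u)$ elements, so it spans $(u,v]$ by~(\ref{eq:rank}).
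\end{proof}

\begin{thm}\label{thm:flats}
Let $M[P,Q]$ be connected, with $s\geq2$. Let $U$ consist of $0$ and the $NE$ corners of $P$, and let $V$ consist of $s$ and the $EN$ corners of $Q$.
\begin{itemize}
\item[(a)] The nontrivial connected flats are the intervals $(u,v]$ with $u\in U$, $v\in V$, and $q(v)-p(u)<v-u$. Such a flat has rank $q(v)-p(u)$.
\item[(b)] The fundamental flats are the sets $[v]$ with $v\in V-\{s\}$ and the sets $(u,s]$ with $u\in U-\{0\}$.
\end{itemize}
\end{thm}

\begin{proof}
For $0<i<s$, connectivity and~(\ref{eq:rank}) give
$$r<r([i])+r\bigl((i,s]\bigr)\leq q(i)+r-p(i),$$
so $p(i)<q(i)$. In particular, $P$ starts and $Q$ ends with an East step. Thus step $u+1$ of $P$ is East for each $u\in U$, and step $v$ of $Q$ is East for each $v\in V$.

Let $X$ be a nontrivial connected flat. Some circuit $C\subseteq X$ contains both $\min X$ and $\max X$. Every circuit is a fundamental circuit, so Lemma~\ref{lem:circuit} gives $C\subseteq(u,v]\subseteq\cl(C)\subseteq X$ for some $u$ and $v$. Hence $X=(u,v]$ and $r(X)=q(v)-p(u)<v-u$. Removing $v$ from $X$ does not lower the rank, so $q(v-1)=q(v)$ by~(\ref{eq:rank}). If $v<s$, adding $v+1$ raises the rank, so $q(v+1)>q(v)$. Thus $v\in V$, and symmetrically $u\in U$.

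Conversely, let $u$ and $v$ be as in (a). The inequality forces $u<v$, since otherwise $q(v)-p(u)\geq p(v)-p(u)\geq v-u$. Let $B$ follow $P$ for $u$ steps, go North until it meets $Q$, and then follow $Q$. That is,
$$b(i)=\min\{q(i),\,p(u)+i-u\}\qquad\text{for } i\geq u.$$
Since step $u+1$ of $P$ is East, $b(i)>p(i)$ for $u<i<v$. Since step $v$ of $Q$ is East, the inequality in (a) gives $b(v-1)=b(v)=q(v)$. By Lemma~\ref{lem:circuit} with $e=v$, the set $\bigl(B\cap(u,v]\bigr)\cup v$ is a circuit of rank $q(v)-p(u)$ that spans $(u,v]$. Its closure is a nontrivial connected flat, so it is an interval $(u',v']\supseteq(u,v]$ of rank $q(v')-p(u')$. Hence $q(v')=q(v)$ and $p(u')=p(u)$. As $v\in V$ and $u\in U$, this forces $v'=v$ and $u'=u$, which proves (a).

The inequality in (a) is automatic when $u=0$ or $v=s$, so the sets in (b) are proper nontrivial connected flats. For $u=0$ and $v=s$, the circuit just constructed is $Q\cup s$. It is spanning, and it meets each proper initial segment in a basis of that segment. So the flats $[v]$ are fundamental, and by symmetry so are the flats $(u,s]$.

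Finally, let $X=(u,v]$ be as in (a), with $0<u$ and $v<s$. Suppose that a spanning circuit $C$ meets $X$ in a basis of $X$. Since $(u,s]$ and $[v]$ are proper flats, $C$ has elements $c\leq u$ and $c'>v$. Each of the bases $C-c$ and $C-c'$ has $q(v)-p(u)$ elements in $X$, so each has exactly $p(u)$ elements in $[u]$. But these two counts differ by one. Thus $X$ is not fundamental.
\end{proof}

We can now prove the first theorem~\cite[Theorem 5.10]{lpm2}.

\begin{thm}\label{thm:char}
Let $M$ be a connected matroid of rank $r$ and nullity $m$. Then $M$ is a lattice path matroid if and only if
\begin{itemize}
\item[(i)] its fundamental flats split into two disjoint, possibly empty, chains $\mathcal F$ and $\mathcal G$,
\item[(ii)] any $F\in\mathcal F$ and $G\in\mathcal G$ are disjoint or have union $S$,
\item[(iii)] its proper nontrivial connected flats are the fundamental flats and the sets $F\cap G$ with $F\in\mathcal F$, $G\in\mathcal G$, and $\eta(F)+\eta(G)>m$, and
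\item[(iv)] each such set $F\cap G$ has rank $r(F)+r(G)-r$.
\end{itemize}
\end{thm}

\begin{proof}
Both sides hold if $|S|\leq1$, so assume $|S|\geq2$. For $M[P,Q]$, let $\mathcal F$ and $\mathcal G$ be the initial and final segments in Theorem~\ref{thm:flats}(b). Then (i) and (ii) hold. For $F=[v]$ and $G=(u,s]$ we have
$$r(F)+r(G)-r=q(v)-p(u),\qquad \eta(F)+\eta(G)-m=(v-u)-\bigl(q(v)-p(u)\bigr),$$
so (iii) and (iv) restate Theorem~\ref{thm:flats}(a).

Now assume (i)--(iv). By (ii), each $F$ is comparable with each $S-G$, so the sets $F$ and $S-G$ together form one chain. Order $S$ so that they are all initial segments. Let $B$ be an $r$-set that satisfies the bounds $(X,r(X))$ on the fundamental flats. For a flat $F\cap G$ as in (iii), we have $F\cup G=S$ by (ii), so
$$|B\cap F\cap G|=|B\cap F|+|B\cap G|-r\leq r(F)+r(G)-r=r(F\cap G).$$
By Lemma~\ref{lem:cut}, $B$ is a basis. Thus $M$ is cut out by bounds on initial and final segments, and Lemma~\ref{lem:segments} applies.
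\end{proof}

We also recover~\cite[Theorem 5.6]{lpm2}.

\begin{cor}
The isomorphism type of a connected matroid $M[P,Q]$ determines the pair $(P,Q)$ up to a half-turn of the diagram.
\end{cor}

\begin{proof}
No member of $\mathcal F$ is comparable with a member of $\mathcal G$, so the matroid determines the two chains up to interchange. The $EN$ corners of $Q$ are at the points $(\eta(F),r(F))$, and the $NE$ corners of $P$ are at the points $(m-\eta(G),r-r(G))$. These points determine the paths, and interchanging the chains gives the half-turn.
\end{proof}

\section{Cyclic Flats and the Excluded Minors for Notch Matroids}\label{sec:notch}

\begin{dfn}
The \emph{notch matroids} are the matroids isomorphic to some $M[P,Q]$ in which $P$ is $E^mN^r$ or $E^{m-1}NEN^{r-1}$.
\end{dfn}

We first describe these matroids by bounds and by cyclic flats, and then read off their excluded minors.

\subsection{Bounds and Cyclic Flats}

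In a rank-$r$ matroid, the \emph{type} of a bound $(X,c)$ is the pair $(|X|-c,\,r-c)$. If either entry is at most $0$, then every $r$-set satisfies the bound, and we call it \emph{vacuous}.

Bounds pass to duals and minors. Complementing the bases turns a bound on $X$ into a bound on $S-X$ of the reversed type. Deleting a non-isthmus $e$ turns $(X,c)$ into $(X-e,c)$, and contracting a non-loop $e$ turns it into $(X-e,\,c-|X\cap\{e\}|)$. Thus \emph{deleting an element of $X$ lowers the first entry of the type by one, contracting an element outside $X$ lowers the second by one, and the other two operations preserve the type}.

\begin{lemma}\label{lem:notch}
A matroid is a notch matroid if and only if it is cut out by bounds on a chain of sets together with at most one more bound, which has type $(1,1)$ and is on a set $H$ whose complement is comparable with each set of the chain. The class of notch matroids is closed under minors, duals, and adding loops or isthmuses.
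\end{lemma}

\begin{proof}
The path $E^mN^r$ is the set $H$ of the last $r$ elements. Requiring a path to go nowhere below $E^{m-1}NEN^{r-1}$ excludes only $H$, and so is the bound $(H,r-1)$. Hence notch matroids have the stated form. Conversely, order $S$ so that the sets of the chain and $S-H$ are initial segments, and let $q$ be the maximum of the height functions of the bases. The bases are then the $r$-sets with $b\leq q$, except for $H$ if the extra bound is present.

The stated form is preserved by duality. It is also preserved by minors, since the extra bound keeps its type or becomes vacuous. To add a loop $e$, put $e$ in each set of the chain and add the bound $(\{e\},0)$. Isthmuses are added dually.
\end{proof}

The \emph{type} of a cyclic flat $X$ is that of $(X,r(X))$; its entries are the nullity of $M|X$ and the rank of $M/X$. The circuit-hyperplanes are the cyclic flats of type $(1,1)$. A circuit-hyperplane is incomparable with every other proper nonempty cyclic flat.

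A set $X$ is a cyclic flat exactly when $M|X$ has no isthmuses and $M/X$ has no loops. This gives the following standard facts, which we use without further mention. If $X$ is a cyclic flat of $M$, then
\begin{itemize}
\item $S-X$ is a cyclic flat of $M^*$, of the reversed type,
\item $X$ is a cyclic flat of $M\del e$ for $e\notin X$, and
\item $X-e$ is a cyclic flat of $M/e$ for $e\in X$.
\end{itemize}

Two sets $X,Y\subseteq S$ \emph{cross} if $X$ is comparable with neither $Y$ nor $S-Y$, that is, if $X\cap Y$, $X-Y$, $Y-X$, and $S-(X\cup Y)$ are all nonempty.

The next theorem is the key to the proof. Necessary conditions of this kind for connected flats appear in~\cite[Theorem 3.14 and Lemmas 8.5 and 8.6]{lpm2}, and (N3) says that the cyclic width, in the sense of~\cite{cyc}, is at most two. What matters here is that the conditions are self-dual and, taken together, sufficient.

\begin{thm}\label{thm:crit}
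A matroid with neither loops nor isthmuses is a notch matroid if and only if
\begin{itemize}
\item[(N1)] of any two incomparable cyclic flats, at least one is a circuit-hyperplane,
\item[(N2)] no cyclic flat crosses a circuit-hyperplane, and
\item[(N3)] no three cyclic flats are pairwise incomparable.
\end{itemize}
Condition \emph{(N3)} holds in every notch matroid.
\end{thm}

\begin{proof}
Assume (N1)--(N3). Either the cyclic flats form a chain or, by (N1), there is a circuit-hyperplane $H$. In the latter case the other cyclic flats form a chain by (N3), and each is comparable with $S-H$ by (N2). Lemmas~\ref{lem:cut} and~\ref{lem:notch} now apply.

Conversely, let $M=M[P,Q]$ with $P$ as in the definition, and let $H$ be the set of the last $r$ elements. Since $S-H$ is an initial segment, it suffices to show that any cyclic flat $X$ that is not an initial segment equals $H$ and is a circuit-hyperplane.

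Choose $e<f$ with $e\notin X$ and $f\in X$. Let $I$ be any basis of $M|(X-f)$, and let $J$ be any basis of $M/(X\cup e)$. Since $I$ spans the flat $X$, the set $I\cup e\cup J$ is a basis of $M$ and $I\cup f\cup J$ is not. The second path is nowhere above the first, hence nowhere above $Q$, so it must be $H$. Therefore $I$ and $J$ are unique. A matroid with only one basis consists of loops and isthmuses, while $M|(X-f)$ has no loops and $M/(X\cup e)$ has no isthmuses. So $I=X-f$ and $J=\emptyset$. Thus $X=H$, and $X$ has type $(1,1)$.

The last assertion holds because removing loops and isthmuses does not change the inclusion order of the cyclic flats.
\end{proof}

Let $T_k$ denote truncation to rank $k$, and let $P_k=T_k(U_{k-1,k}\oplus U_{k-1,k})$ for $k\geq2$. The proper nonempty cyclic flats of $P_k$ are two complementary circuit-hyperplanes, so $P_k$ is a self-dual notch matroid. Call a matroid \emph{nested} if its cyclic flats form a chain. Part (b) below is due to Oxley, Prendergast, and Row~\cite{opr}. Contracting the elements common to two flats and deleting those outside both is a familiar reduction; see~\cite{lpm2,fo}.

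\begin{lemma}\label{lem:two}
Let $X$ and $Y$ be incomparable cyclic flats of $M$.
\begin{itemize}
\item[(a)] If every pair of incomparable cyclic flats partitions $S$, then $X$ and $Y$ are the only proper nonempty cyclic flats. If also $\eta(X)\geq2$ and $e\in X$, then $X-e$ and $Y$ are cyclic flats of $M\del e$.
\item[(b)] If all single-element deletions and contractions of $M$ are nested, then $M$ is isomorphic to $P_k$ for some $k\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), any set other than $\emptyset$, $X$, $Y$, and $S$ is incomparable with one of $X$ and $Y$ without being its complement, so it is not a cyclic flat. Hence each circuit in $X$ spans $X$, so $M|X$ is uniform. Thus $X-e$ is cyclic if $\eta(X)\geq2$.

In (b), each incomparable pair partitions $S$, since otherwise we could contract a common element or delete an element outside both. By (a), $X$ and $Y$ are the only proper nonempty cyclic flats and both are circuits. Dually, both are hyperplanes. Being disjoint, they contain no loops, so $k=r(M)\geq2$.
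\end{proof}

\subsection{The Excluded Minors}

We keep the names used in~\cite{lpm2}. The rank-$3$ wheel and whirl are $\mathcal W_3$ and $\mathcal W^3$. The matroid $A_n$ has rank $n$ and $2n$ elements, and its only proper nonempty cyclic flats are two circuit-hyperplanes that share exactly one element. With $+y$ denoting free extension, let
\begin{align*}
L&=T_2(U_{1,2}\oplus U_{1,1}\oplus U_{1,1}), & F_n&=T_n(U_{n-2,n-1}\oplus U_{n-2,n-1}),\\
B_{n,k}&=T_n(U_{n-1,n}\oplus U_{n-1,n}\oplus U_{k-1,k}), & G_n&=T_n(U_{n-1,n+1}\oplus U_{n-1,n+1}),\\
D_n&=(P_{n-1}\oplus U_{1,1})+y, & H_n&=T_n(U_{n-2,n-1}\oplus U_{n-1,n+1}).
\end{align*}
The duals of $B_{n,k}$ and $D_n$ are $C_{n+k,k}$ and $E_n$.

The table lists the proper nonempty cyclic flats, which are read directly from the definitions. By Lemma~\ref{lem:cut}, the ground set, the rank, and these data determine each matroid.
\begin{center}
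\begin{tabular}{l|l|l}
matroid & proper nonempty cyclic flats & types\\ \hline
$A_n$, $\mathcal W^3$, $\mathcal W_3$ & two, three, four crossing sets & all $(1,1)$\\
$B_{n,k}$ & three sets that partition $S$ & $(1,1)$, $(1,1)$, $(1,n-k+1)$\\
$D_n$ & disjoint sets $X$, $Y$, and $X\cup Y$ & $(1,2)$, $(1,2)$, $(n-1,1)$\\
$F_n$ & two sets that partition $S$ & $(1,2)$, $(1,2)$\\
$G_n$ & two sets that partition $S$ & $(2,1)$, $(2,1)$\\
$H_n$ & two sets that partition $S$ & $(1,2)$, $(2,1)$
\end{tabular}
\end{center}

We come to the second theorem~\cite[Theorem 8.8]{lpm2}.

\begin{thm}\label{thm:ex}
A matroid is an excluded minor for the class of notch matroids if and only if it is isomorphic to one of the following:
\begin{itemize}
\item[(1)] $\mathcal W_3$, $\mathcal W^3$, or $A_n$ with $n\geq3$;
\item[(2)] $B_{n,k}$ or $C_{n+k,k}$ with $2\leq k\leq n$;
\item[(3)] $U_{1,2}\oplus U_{1,2}\oplus U_{1,2}$, $L\oplus U_{1,2}$, or $D_n$ or $E_n$ with $n\geq3$;
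\item[(4)] $F_n$ with $n\geq4$, $G_n$ with $n\geq2$, or $H_n$ with $n\geq3$.
\end{itemize}
\end{thm}

\begin{proof}
Let $M$ be an excluded minor of rank $n$. By Lemma~\ref{lem:notch}, $M$ has neither loops nor isthmuses, and $M^*$ is also an excluded minor. So one of (N1)--(N3) fails for $M$. Parts (\ref{thm:ex}.1)--(\ref{thm:ex}.4) cover all possibilities and produce items (1)--(4) in turn. Part (\ref{thm:ex}.5) is the converse.

\begin{quote}
{\bf (\ref{thm:ex}.1)} If (N2) fails, then $M$ is in item (1).
\end{quote}

\begin{proof}[Proof of (\ref{thm:ex}.1)]
Let the cyclic flat $X$ cross the circuit-hyperplane $H$. Choose $x\in H\cap X$, an element $y\notin H\cup X$, and a circuit $C$ with $x\in C\subseteq X$. Note that $C\not\subseteq H$.

Suppose that some $e$ is not in $H\cup C\cup y$. In $M\del e$, at least two elements lie outside the circuit-hyperplane $H$, so there are no isthmuses. Also, $\cl(C)-e$ is a cyclic flat of $M\del e$ that crosses $H$, contrary to (N2). Thus $S=H\cup C\cup y$.

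In particular, $y$ is the only element outside $H\cup X$. Dually, $H\cap X=\{x\}$. Hence $X=C$ is a circuit and, dually, a hyperplane. We have shown that a cyclic flat that crosses a circuit-hyperplane is itself a circuit-hyperplane, and that the two share exactly one element.

Now $|S|=2n$, and $n\geq3$ since distinct hyperplanes share the non-loop $x$. If there is no other proper nonempty cyclic flat, then $M$ is $A_n$. Otherwise, let $Z$ be any other one. The flats $H$, $X$, and $Z$ are pairwise incomparable, so (N3) for $M\del y$ and $M/x$ gives $y\in Z$ and $x\notin Z$. The flat $Z$ therefore contains neither $H-x$ nor $X-x$, so it crosses each of $H$ and $X$ that it meets. It meets at least one, as $y$ is not a loop.

Thus $Z$ is a circuit-hyperplane with at most one element in each of $H$ and $X$. So $n=3$, and $Z$ is a line consisting of $y$, a point of $H-x$, and a point of $X-x$. Two such lines meet only in $y$, so there are one or two of them, and $M$ is $\mathcal W^3$ or $\mathcal W_3$ accordingly.
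\end{proof}

In the next three parts we assume that (N2) holds.

\begin{quote}
{\bf (\ref{thm:ex}.2)} If (N1) holds, then $M$ is in item (2).
\end{quote}

\begin{proof}[Proof of (\ref{thm:ex}.2)]
Since (N3) fails, there are pairwise incomparable cyclic flats $X$, $Y$, and $Z$. By (N1) we may take $X$ and $Y$ to be circuit-hyperplanes. By (N2), $Y$ and $Z$ are comparable with $S-X$, so both are subsets of $S-X$ or both are supersets. By duality we may assume that both are subsets.

Any proper nonempty cyclic flat other than $X$ and $Y$ is comparable with $S-X$ and does not contain $Y$, so it is disjoint from $X$. Likewise it is disjoint from $Y$. Let $C$ be a circuit in $Z$. If some $e$ were outside $X\cup Y\cup C$, then $X$, $Y$, and $\cl(C)-e$ would violate (N3) in $M\del e$. So $X$, $Y$, and $C$ partition $S$ and are the only proper nonempty cyclic flats. Thus $M$ is $B_{n,k}$ with $k=|C|$, and $2\leq k\leq n$.
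\end{proof}

We may now assume that $M$ has a \emph{bad pair}, that is, two incomparable cyclic flats neither of which is a circuit-hyperplane. Bad pairs have the following property.
\begin{quote}
$(*)$ If $X,Y$ is a bad pair, then each element outside $X\cup Y$ is in a $2$-cocircuit, and each element of $X\cap Y$ is in a $2$-circuit.
\end{quote}
Indeed, for $e\notin X\cup Y$, the flats $X$ and $Y$ keep their types in the loopless notch matroid $M\del e$. By Theorem~\ref{thm:crit}, $M\del e$ must have an isthmus. The second assertion is dual to the first.

\begin{quote}
{\bf (\ref{thm:ex}.3)} If some bad pair $X,Y$ does not partition $S$, then $M$ is in item (3).
\end{quote}

\begin{proof}[Proof of (\ref{thm:ex}.3)]
Item (3) is closed under duality, so we may assume that some $e$ lies outside $X\cup Y$. By $(*)$ there is a cocircuit $\{e,f\}$. The hyperplane $W=S-\{e,f\}$ contains the cyclic sets $X$ and $Y$, so $K=M|W$ is not nested.

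We claim that each single-element deletion or contraction $K'$ of $K$ is nested. Let $M'$ be the corresponding minor of $M$, where an isthmus of $K$ is always removed by contraction. Then $\{e,f\}$ is a cocircuit of $M'$, and $K'$ is the restriction to the complementary hyperplane. Suppose that $K'$ has two incomparable cyclic flats. After the loops and isthmuses of $M'$ are removed, these give two incomparable cyclic flats inside one hyperplane. Neither can be a hyperplane, contrary to (N1). This proves the claim.

By Lemma~\ref{lem:two}(b), $K$ is $P_k$ with $k=n-1$, and $W=X\cup Y$.

Assume first that $k=2$, so $K$ is $U_{1,2}\oplus U_{1,2}$. The matroid $M/e$ is a rank-$2$ extension of $K$ by $f$, and $M$ is recovered from it by adding $e$ in series with $f$. In $M/e$, the element $f$ is a loop, is parallel to an element of $K$, or is free. Accordingly, $M$ is $U_{1,2}\oplus U_{1,2}\oplus U_{1,2}$, $L\oplus U_{1,2}$, or $D_3$.

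Now assume that $k\geq3$, so $K$ has no $2$-circuits and no $2$-cocircuits. If $X$, $Y$, and $W$ are the only proper nonempty cyclic flats, then $M$ is $D_n$. Suppose that $Z$ is another. It is not contained in $W$, so it contains both $e$ and $f$, and it is incomparable with $W$. If $Z$ were a circuit-hyperplane, it would have $k-1$ elements in $W$ and would cross $X$ or $Y$, contrary to (N2). As $W$ is not a circuit, $Z,W$ is a bad pair.

By $(*)$, each element of $Z\cap W$ is in a $2$-circuit, which would lie in the flat $W$. Hence $Z=\{e,f\}$. This set is then both a circuit and a cocircuit, so $M=K\oplus U_{1,2}$. But $Z,X$ is also a bad pair, so by $(*)$ each element of $Y$ is in a $2$-cocircuit of $M$, and hence of $K$. This contradiction completes the proof.
\end{proof}

\begin{quote}
{\bf (\ref{thm:ex}.4)} If every bad pair partitions $S$, then $M$ is in item (4).
\end{quote}

\begin{proof}[Proof of (\ref{thm:ex}.4)]
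Let $X,Y$ be a bad pair. A circuit-hyperplane would be incomparable with both $X$ and $Y=S-X$, contrary to (N2). So every incomparable pair of cyclic flats is bad, and Lemma~\ref{lem:two}(a) applies.

If $\eta(X)\geq2$ and $e\in X$, then $X-e$ and $Y$ are complementary cyclic flats of $M\del e$, which therefore has neither loops nor isthmuses. Since $Y$ keeps its type, (N1) forces $X-e$ to have type $(1,1)$, so $X$ has type $(2,1)$. Dually, if the second entry of the type of $X$ is at least $2$, then the type is $(1,2)$. Thus each of $X$ and $Y$ has type $(1,2)$ or $(2,1)$, and $M$ is $F_n$, $G_n$, or $H_n$. The inequality $n\leq r(X)+r(Y)$ gives the stated ranges for $n$.
\end{proof}

\begin{quote}
{\bf (\ref{thm:ex}.5)} Each matroid in items (1)--(4) is an excluded minor.
\end{quote}

\begin{proof}[Proof of (\ref{thm:ex}.5)]
By duality we may omit $C_{n+k,k}$ and $E_n$. None of the matroids has a loop or an isthmus. Those in item (1) violate (N2), those in item (2) violate (N3), and the others violate (N1).

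To treat their single-element minors, we follow the bounds in the table through a deletion or contraction. By Lemma~\ref{lem:notch}, it suffices to be left with a chain, or with two bounds, one of type $(1,1)$, whose sets are disjoint or cover the ground set.

The matroids in item (1) are self-dual, so we need only consider deletions. Deleting an element makes each bound that involves it vacuous. At most two bounds remain, and if two do, their sets cover the remaining elements.

In $B_{n,k}$, a deletion makes the bound on the affected part vacuous, and a contraction makes a bound of type $(1,1)$ vacuous. At most two bounds remain. Their sets are disjoint, and if there are two, one has type $(1,1)$.

In $F_n$, $G_n$, and $H_n$, any deletion or contraction lowers an entry of one of the two types. That bound becomes vacuous or of type $(1,1)$.

In $D_n$, deleting an element outside $X\cup Y$ gives $P_{n-1}\oplus U_{1,1}$, and contracting it leaves bounds of type $(1,1)$ on $X$ and $Y$ only. Now let $e$ be in $X$, say. Deleting $e$ makes the bound on $X$ vacuous. After contracting $e$, the bound $(Y,n-2)$ follows from $((X\cup Y)-e,\,n-2)$. Either way a chain remains.

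Finally, the two direct sums in item (3) are self-dual. Up to isthmuses, their single-element deletions are $P_2$, $L$, and $U_{2,3}\oplus U_{1,2}$. Each of these is cut out by one bound, or by two bounds on disjoint sets with one of type $(1,1)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:ex}.
\end{proof}

\end{document}
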